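# Two short identities for Bethe algebras: diagonalizability and duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong and Lam proved that Bethe algebras with real parameters are diagonalizable on unitarizable modules, and established a duality between the Bethe algebras of $\mathfrak{gl}_d$ and $\mathfrak{gl}_{p+m|q+n}$. We derive each theorem from one elementary identity. The first proof needs no structure theory of the Feigin–Frenkel center and works for every reductive Lie algebra. The second needs no theory of Manin supermatrices and works for any two general linear Lie superalgebras.

## 1. Introduction

The paper [CL] has two main theorems, restated as Theorems A and B below. We prove both in full, and in Section 5 we recover their application.

Throughout, $x[r]=x\otimes t^r$ and $x(z)=\sum_{r\ge0}x[r]z^{-r-1}$. Rational functions are expanded at infinity.

### 1.1. Diagonalizability

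Let $\mathfrak g$ be a complex reductive Lie algebra, and put $\kappa(x,y)=-\frac12\operatorname{tr}(\operatorname{ad}x\operatorname{ad}y)$. At the critical level, the affine algebra has relations
$$[x[r],y[s]]=[x,y][r+s]+r\,\delta_{r,-s}\,\kappa(x,y).$$
Its vacuum module is $U(\mathfrak g_-)$, where $\mathfrak g_-=t^{-1}\mathfrak g[t^{-1}]$ and $\mathfrak g[t]\cdot1=0$. The *Feigin–Frenkel center* $\mathfrak z\subset U(\mathfrak g_-)$ consists of the vectors killed by $\mathfrak g[t]$.

For $\mu\in\mathfrak g^*$, define an algebra homomorphism
$$\Psi^\mu:U(\mathfrak g_-)\to U(\mathfrak g[t])[[z^{-1}]],\qquad x[-r]\mapsto x\otimes(t-z)^{-r}+\delta_{r1}\mu(x).$$
The *Bethe algebra* $\mathcal B^\mu$ is generated by the coefficients of the series in $\Psi^\mu(\mathfrak z)$. It is commutative [FFR, R1, FFT]. (The reductive case follows from the simple case, because $\mathfrak z$ is a tensor product over the simple ideals and the center of $\mathfrak g$.)

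Let $\sigma$ be an anti-linear anti-involution of $\mathfrak g$. A module is *unitarizable* if it has a positive definite Hermitian form for which $\sigma(x)$ is adjoint to $x$.

**Theorem A.** *Let $M_1,\dots,M_\ell$ be unitarizable, let $z_1,\dots,z_\ell\in\mathbb R$, and suppose $\mu\circ\sigma=\overline\mu$. Then $\mathcal B^\mu$ is diagonalizable on every finite-dimensional $\mathcal B^\mu$-submodule of the tensor product of evaluation modules $M_1(z_1)\otimes\cdots\otimes M_\ell(z_\ell)$.*

For $\mathfrak g=\mathfrak{gl}_d,\mathfrak{sp}_{2d},\mathfrak{so}_{2d}$ and specified choices of $\sigma$, this is [CL, Theorem 1.1].

### 1.2. Duality

For a superalgebra $\mathcal D$, let $\mathcal D((z^{-1},\partial^{-1}))$ be the algebra of series $\sum b_{kl}z^k\partial^l$ with $b_{kl}\in\mathcal D$ and both exponents bounded above. The even elements $z,\partial$ commute with $\mathcal D$, and
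$$\partial^lz^k=\sum_{j\ge0}\binom lj\binom kj\,j!\,z^{k-j}\partial^{l-j}.\tag{1}$$
Define the *flip* by $\tau\big(\sum b_{kl}z^k\partial^l\big)=\sum b_{kl}z^l\partial^k$.

Consider a square matrix whose indices are ordered and have parities $|k|\in\{0,1\}$. If its leading $k\times k$ block is $\left(\begin{smallmatrix}B&\beta\\ \alpha&c\end{smallmatrix}\right)$, with $c$ a single entry, then its $k$-th *pivot* (principal quasiminor) is $\lambda_k=c-\alpha B^{-1}\beta$. As in [HM, CL], its *Berezinian* is the ordered product
$$\operatorname{Ber}=\lambda_1^{(-1)^{|1|}}\lambda_2^{(-1)^{|2|}}\cdots .$$
Over a supercommutative algebra this is the usual Berezinian.

Let $A=\{1,\dots,d\}$ be even, and let $I=\{1,\dots,p+q+m+n\}$ have parities $(0^p,1^q,0^m,1^n)$. For $a\in A$, take variables $y_i^a$ for $i\le p+q$ and $x_i^a$ for $i>p+q$, of parity $|i|$. Let $\mathcal F$ be their polynomial superalgebra and $\mathcal D$ its Weyl superalgebra. Put
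$$(u_{ia},v_{ia})=\begin{cases}(\partial_{y_i^a},\,-(-1)^{|i|}y_i^a),&i\le p+q,\\ (x_i^a,\,\partial_{x_i^a}),&i>p+q.\end{cases}\tag{2}$$

For arbitrary complex numbers $w_a$ and $z_i$, the current algebras of $\mathfrak{gl}_{p+m|q+n}$ and $\mathfrak{gl}_d$ act on $\mathcal F$ by
$$E_{ij}(z)=\sum_a\frac{u_{ia}v_{ja}}{z-w_a},\qquad 
e_{ab}(z)=-\sum_{i\le p+q}\frac{y_i^b\partial_{y_i^a}}{z-z_i}+\sum_{i>p+q}\frac{x_i^a\partial_{x_i^b}}{z-z_i}.$$
These are the actions $\varphi_{\mathbf w}$ and $\phi_{\mathbf z}$ of [CL]. Set
$$L=\big[\delta_{ij}(\partial-z_i)-(-1)^{|i|}E_{ij}(z)\big],\qquad K=\big[\delta_{ab}(\partial-w_a)-e_{ab}(z)\big].$$
The images in $\mathcal D$ of the two Bethe algebras are generated by the coefficients of $\operatorname{Ber}L$ and of the column determinant $\operatorname{cdet}K$, respectively. Finally, put
$$Q_A(z)=\prod_{a\in A}(z-w_a)^{(-1)^{|a|}},\quad Q_I(z)=\prod_{i\in I}(z-z_i)^{(-1)^{|i|}},\quad R(z)=\prod_{i\le p+q}(z-z_i)^{(-1)^{|i|}}.$$

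**Theorem B** ([CL, Theorems 1.4 and 4.10]). *We have*
$$Q_A(z)\operatorname{Ber}L=R(\partial)\;\tau\big(Q_I(z)\operatorname{cdet}K\big)\;R(\partial)^{-1}.$$
*Consequently the coefficients of $\operatorname{Ber}L$ and $\operatorname{cdet}K$ determine each other, and the two Bethe algebras have the same image in $\mathcal D$.*

### 1.3. Previous proofs

The proof of Theorem A in [CL] adapts an argument of Lu [L, Proposition 2.4] to produce self-adjoint generators. It uses four substantial results:

- the Feigin–Frenkel theorem;
- explicit real Segal–Sugawara vectors in each type;
- Rybnikov's description of $\mathfrak z$ as a centralizer [R2];
- injectivity of the affine Harish-Chandra homomorphism on $\mathfrak z$.

Even the weaker statement $\sigma(\mathfrak z)=\mathfrak z$ is obtained there from Rybnikov's theorem.

For $p=q=n=0$, Theorem B is due to Mukhin, Tarasov and Varchenko [MTV2], who deduced it from a Capelli identity. Chervov and Falqui [CF] reproved that identity using Manin matrices. Huang and Mukhin [HM] proved the case $p=q=0$. An argument credited to an anonymous expert in [CL, Remark 4.11] reduces the general equality of algebras to that case. An extension to irregular singularities is in [CL2].

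Both [HM] and [CL] rely on the permutation invariance of Berezinians of Manin supermatrices, which rests on the theorem that inverses of such matrices are Manin. In addition, [HM] normally orders a column determinant term by term, while [CL] uses the invariance of the Bethe algebra under transposition [MTV1, Proposition 8.4].

### 1.4. What is new

Our proofs of Theorems A and B use none of the results listed in Section 1.3.

**Theorem A** follows from Lemma 1, an identity checked on monomials which shows that the antipode preserves $\mathfrak z$. The only fact we quote is that $\mathcal B^\mu$ is commutative. The proof covers all reductive $\mathfrak g$ and all $\sigma$.

**Theorem B** follows from Lemma 2, a Capelli identity for Berezinians. Normal ordering and the block matrix come from [MTV2, HM], and the substitution (2) is the idea of [CL, Remark 4.11]. The new step is the proof of the Capelli identity, which reduces to comparing two first derivatives in a supercommutative ring. We quote only textbook properties of the usual Berezinian.

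Lemma 2 treats both sides of the duality at once and allows arbitrary parities on each. It therefore also gives the $(\mathfrak{gl}_{m|n},\mathfrak{gl}_{k|l})$ duality, Theorem 3. This extension is stated as an expectation in the introduction of [HM], and I know of no earlier proof.

## 2. Proof of Theorem A

Let $S$ be the antipode of $U(\mathfrak g_-)$, the anti-automorphism equal to $-1$ on $\mathfrak g_-$. On the vacuum module, $x[0]$ acts as the derivation induced by $\operatorname{ad}x$. In particular it commutes with $S$.

Choose a basis $x_\alpha$ of $\mathfrak g$, with dual basis $x^\alpha$. Let $D_\alpha$ be the derivation of $U(\mathfrak g_-)$ given by $D_\alpha(y[-r])=\delta_{r1}x^\alpha(y)$. It is well defined because this functional vanishes on $[\mathfrak g_-,\mathfrak g_-]$.

**Lemma 1.** *For $x\in\mathfrak g$, the following identity of operators holds on the vacuum module:*
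$$x[1]-S\circ x[1]\circ S=\sum_\alpha D_\alpha\circ[x,x_\alpha][0].\tag{3}$$
*Consequently $S(\mathfrak z)=\mathfrak z$.*

*Proof.* Applied to a monomial, each of $x[1]$ and $S\circ x[1]\circ S$ gives one term for each factor. For a factor $y[-r]$ with $r\ge2$, both operators replace it by $[x,y][1-r]$, so these terms cancel.

For a factor $y[-1]$, write the monomial as $a\,y[-1]\,b$ and put $T=[x,y][0]+\kappa(x,y)$. The two terms are $a\,T(b)$ and $-T(a)\,b$. Their difference is $\big([x,y][0]+2\kappa(x,y)\big)(ab)$. Hence
$$x[1]-S\circ x[1]\circ S=\sum_\alpha\big([x,x_\alpha][0]+2\kappa(x,x_\alpha)\big)\circ D_\alpha .$$
The derivation $\sum_\alpha\big[D_\alpha,[x,x_\alpha][0]\big]$ sends $y[-r]$ to
$$\delta_{r1}\sum_\alpha x^\alpha\big([[x,x_\alpha],y]\big)=-\delta_{r1}\operatorname{tr}(\operatorname{ad}y\operatorname{ad}x)=2\delta_{r1}\kappa(x,y).$$
It therefore equals $\sum_\alpha2\kappa(x,x_\alpha)D_\alpha$. This proves (3).

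If $v\in\mathfrak z$, then $Sv$ is killed by every $x[0]$, and by (3) it is killed by every $x[1]$. These elements generate a Lie algebra containing $[\mathfrak g,\mathfrak g][t]$. For $c$ central in $\mathfrak g$ and $r\geq0$, the operator $c[r]$ is zero on the vacuum module. Thus $Sv\in\mathfrak z$. ∎

*Proof of Theorem A.* The map $\theta=-\sigma$ is an anti-linear automorphism of $\mathfrak g$, so $\kappa(\theta x,\theta y)=\overline{\kappa(x,y)}$. Hence $x[r]\mapsto(\theta x)[r]$ defines compatible anti-linear automorphisms of the affine algebra and of its vacuum module. In particular $\theta(\mathfrak z)=\mathfrak z$.

Extend $\sigma$ to anti-linear anti-involutions of $U(\mathfrak g_-)$ and $U(\mathfrak g[t])[[z^{-1}]]$, fixing $t$ and $z$. On $U(\mathfrak g_-)$ we have $\sigma=S\theta$, so Lemma 1 gives $\sigma(\mathfrak z)=\mathfrak z$. Since $\mu\circ\sigma=\overline\mu$, the identity $\sigma\Psi^\mu=\Psi^\mu\sigma$ holds on generators, and hence everywhere. Therefore $\sigma(\mathcal B^\mu)=\mathcal B^\mu$.

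Give $\bigotimes_i M_i(z_i)$ the product Hermitian form. As the $z_i$ are real, $\sigma(b)$ is adjoint to $b$ for every $b\in U(\mathfrak g[t])$. If $b\in\mathcal B^\mu$, then $b$ and $\sigma(b)$ commute, and both preserve the given finite-dimensional submodule. So $\mathcal B^\mu$ acts there by commuting normal operators, which are simultaneously diagonalizable. ∎

## 3. The Capelli identity

In this section $A$ and $I$ are any finite ordered sets with parities. Let $\mathcal D$ be the Weyl superalgebra on generators $u_{ia},v_{ia}$ of parity $|i|+|a|$, with supercommutators
$$[v_{ia},u_{jb}]=\delta_{ij}\delta_{ab},\qquad [u_{ia},u_{jb}]=[v_{ia},v_{jb}]=0.$$
The elements (2) satisfy these relations.

Let $\mathcal D_0$ be the free supercommutative algebra on the same letters. A *symbol* is an element of the supercommutative algebra $\mathcal D_0[[z^{-1},\zeta^{-1}]][z,\zeta]$. *Normal ordering* is the linear map from symbols to $\mathcal D((z^{-1},\partial^{-1}))$ given termwise by
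$$\mathcal N\big(g_1(u)g_2(v)z^k\zeta^l\big)=g_1(u)g_2(v)z^k\partial^l .$$

We use right derivatives of symbols: if a variable $\xi$ is replaced by $\xi+h$, where $|h|=|\xi|$ and $h^2=0$, then $f$ changes by $(\partial f/\partial\xi)\,h$. The commutation relations give
$$\begin{aligned}
\mathcal N(f)\,v_{ia}&=\mathcal N(fv_{ia}),&\qquad \mathcal N(f)\,u_{ia}&=\mathcal N\big(fu_{ia}+\partial f/\partial v_{ia}\big),\\
\mathcal N(f)\,\partial&=\mathcal N(f\zeta),&\mathcal N(f)\,z&=\mathcal N\big(fz+\partial f/\partial\zeta\big).
\end{aligned}\tag{4}$$

Put $X_{ia}=(-1)^{|i|}u_{ia}$, $P_{ai}=v_{ia}$, $W=\operatorname{diag}(w_a)$ and $Z=\operatorname{diag}(z_i)$. Consider the matrices of symbols and of operators
$$M=\begin{pmatrix}z-W&P\\X&\zeta-Z\end{pmatrix},\qquad 
\widehat M=\begin{pmatrix}z-W&P\\X&\partial-Z\end{pmatrix},$$
indexed by $A$ followed by $I$. Every leading block is invertible: factor $z$, $\zeta$ or $\partial$ out of each row, as appropriate, and sum a geometric series. So all pivots exist and are invertible.

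**Lemma 2.** $\operatorname{Ber}\widehat M=\mathcal N(\operatorname{Ber}M)$.

*Proof.* We use induction on the size of $I$. The case $I=\varnothing$ is trivial. Let $k$ be the last element of $I$ and put $\varepsilon=|k|$. Split off the last row and column, $M=\left(\begin{smallmatrix}B&\beta\\ \alpha&c\end{smallmatrix}\right)$, and set
$$\lambda=c-\alpha B^{-1}\beta,\qquad r=(-\alpha B^{-1},\,1),\qquad s=\begin{pmatrix}-B^{-1}\beta\\1\end{pmatrix},\qquad C=\begin{pmatrix}B^{-1}&0\\0&0\end{pmatrix}.$$
Let $f=\lambda^{-\varepsilon}\operatorname{Ber}B$ and $\rho=fr$, so that $\rho M=(0,\dots,0,f\lambda)$. We claim that this relation survives normal ordering:
$$\mathcal N(\rho)\,\widehat M=\big(0,\dots,0,\mathcal N(f\lambda)\big).\tag{5}$$

*The claim implies the lemma.* Define $\widehat B,\widehat\lambda,\widehat s$ from $\widehat M$ by the same formulas. Then $\widehat M\widehat s=(0,\dots,0,\widehat\lambda)^t$, so multiplying (5) on the right by $\widehat s$ gives
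$$\mathcal N(f)\,\widehat\lambda=\mathcal N(f\lambda).$$
By induction, $\mathcal N(\operatorname{Ber}B)=\operatorname{Ber}\widehat B$. If $\varepsilon=0$, the display therefore reads $(\operatorname{Ber}\widehat B)\,\widehat\lambda=\mathcal N(\operatorname{Ber}M)$. If $\varepsilon=1$, it reads $\mathcal N(\operatorname{Ber}M)\,\widehat\lambda=\operatorname{Ber}\widehat B$. In both cases this is the assertion.

*Proof of the claim.* By (4), equation (5) holds in the columns indexed by $I$. In a column $b\in A$ it amounts to
$$\frac{\partial\rho_b}{\partial\zeta}+\sum_{i\in I}(-1)^{|i|}\frac{\partial\rho_i}{\partial v_{ib}}=0.\tag{6}$$
This is an identity of symbols, analogous to Piola's identity for cofactors.

Under a first-order variation $\dot M$, the formulas for the derivative of an inverse and of a Berezinian give
$$\dot r=-r\dot MC,\qquad\dot\lambda=r\dot Ms,\qquad(\operatorname{Ber}B)^{\boldsymbol\cdot}=\operatorname{str}(C\dot M)\operatorname{Ber}B,$$
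where $\operatorname{str}Y=\sum_\nu(-1)^{|\nu|}Y_{\nu\nu}$. Therefore
$$f^{-1}\dot\rho=\operatorname{str}(C\dot M)\,r-r\dot MC-\varepsilon\lambda^{-1}(r\dot Ms)\,r .$$

When $\zeta$ varies, $\dot M$ has the entry $h$ in each position $(i,i)$ with $i\in I$, and zeros elsewhere. Thus
$$f^{-1}\frac{\partial\rho_b}{\partial\zeta}=\sum_{i\in I}\Big((-1)^{|i|}r_bC_{ii}-r_iC_{ib}-\varepsilon\lambda^{-1}r_br_is_i\Big).\tag{7}$$
When $v_{ib}$ varies, $\dot M$ has the single entry $h$ in position $(b,i)$. Since $C_{ib}h$, $C_{ii}$ and $s_ir_i$ are even,
$$f^{-1}\frac{\partial\rho_i}{\partial v_{ib}}=(-1)^{|i|}r_iC_{ib}-r_bC_{ii}-\varepsilon\lambda^{-1}r_bs_ir_i .\tag{8}$$
If $\varepsilon=1$, both $r_i$ and $s_i$ have parity $|i|+1$, so $s_ir_i=-(-1)^{|i|}r_is_i$. Hence, for either value of $\varepsilon$, the product of (8) with $(-1)^{|i|}$ is the negative of the $i$-th summand of (7). This proves (6). ∎

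Now define
$$L=\Big[\delta_{ij}(\partial-z_i)-(-1)^{|i|}\sum_{a}\frac{u_{ia}v_{ja}}{z-w_a}\Big]_{i,j\in I},$$
$$L^\vee=\Big[\delta_{ab}(\partial-w_a)-(-1)^{|a|}\sum_i(-1)^{|i|(|a|+|b|)}\frac{u_{ia}v_{ib}}{z-z_i}\Big]_{a,b\in A}.$$
These are the Gaudin matrices for the natural actions of $\mathfrak{gl}(\mathbb C^I)$ and $\mathfrak{gl}(\mathbb C^A)$ on the supersymmetric algebra of $\mathbb C^I\otimes\mathbb C^A$. Define $Q_A$ and $Q_I$ by the formulas of Section 1.2.

**Theorem 3.** *For arbitrary parities on $A$ and $I$,*
$$Q_A(z)\operatorname{Ber}L=\tau\big(Q_I(z)\operatorname{Ber}L^\vee\big).$$
*In particular, the coefficients of $\operatorname{Ber}L$ and of $\operatorname{Ber}L^\vee$ have the same linear span.*

*Proof.* We have $L=\partial-Z-X(z-W)^{-1}P$. By Gaussian elimination, the pivots of $\widehat M$ are the $z-w_a$ followed by the pivots of $L$. So Lemma 2 says
$$Q_A(z)\operatorname{Ber}L=\mathcal N(\operatorname{Ber}M).$$

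Exchange the roles of $A$ and $I$, using the generators
$$(u^\vee_{ai},v^\vee_{ai})=(-1)^{|i|(|i|+|a|)}(u_{ia},v_{ia}).$$
They satisfy the same relations and define the same normal ordering. The matrix $L$ becomes $L^\vee$, so
$$Q_I(z)\operatorname{Ber}L^\vee=\mathcal N(\operatorname{Ber}M^\vee),\qquad M^\vee=\begin{pmatrix}z-Z&P^\vee\\X^\vee&\zeta-W\end{pmatrix},\tag{9}$$
where $X^\vee_{ai}=(-1)^{|a|(|a|+|i|)}X_{ia}$ and $P^\vee_{ia}=(-1)^{|i|(|i|+|a|)}P_{ai}$.

Thus $M^\vee$ is obtained from $M$ by supertransposing, listing $I$ before $A$, and interchanging $z$ with $\zeta$. The first two operations preserve the usual Berezinian, and $\mathcal N$ turns the third into $\tau$. This proves the formula.

Multiplying on either side by a series with scalar coefficients replaces each coefficient by a finite linear combination of coefficients. So multiplication by an invertible scalar series preserves their span, which gives the last assertion. ∎

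## 4. Proof of Theorem B

It remains to translate Theorem 3 into the conventions of Section 1.2, where $A$ is even.

First, $\operatorname{cdet}K=\operatorname{Ber}K$. This is standard [CFR, Lemma 8], and we include the argument. For currents, $[x(z),y(z)]=-[x,y]'(z)$. Hence
$$[K_{ab},K_{cl}]=\delta_{cl}e'_{ab}(z)+\delta_{al}e'_{cb}(z)-\delta_{ab}e'_{cl}(z)-\delta_{cb}e'_{al}(z),$$
which is symmetric in $a$ and $c$.

Let $K^{(k)}$ be the leading $k\times k$ block, and let $\theta_1,\dots,\theta_k$ be Grassmann variables commuting with its entries. By this symmetry, the elements $\eta_b=\sum_{a\le k}\theta_aK_{ab}$ anticommute and square to zero. Form the column $s$ for $K^{(k)}$ as in Lemma 2. Then $s_k=1$ and $\sum_{b\le k}\eta_bs_b=\theta_k\lambda_k$. Multiplying on the left by $\eta_1\cdots\eta_{k-1}$ gives
$$\operatorname{cdet}K^{(k)}=(\operatorname{cdet}K^{(k-1)})\,\lambda_k .$$
So $\operatorname{cdet}K=\lambda_1\cdots\lambda_d=\operatorname{Ber}K$.

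Next, for $i\le p+q$, formula (2) gives $-y_i^b\partial_{y_i^a}=u_{ia}v_{ib}+(-1)^{|i|}\delta_{ab}$. Therefore
$$K=L^\vee-\frac{R'(z)}{R(z)}\,\mathrm{Id}=R(z)\,L^\vee R(z)^{-1},$$
and so $\operatorname{cdet}K=R(z)(\operatorname{Ber}L^\vee)R(z)^{-1}$.

Finally, the numerical coefficients in (1) are symmetric in $k$ and $l$. Hence $\tau\big(g_1(z)Fg_2(z)\big)=g_2(\partial)\tau(F)g_1(\partial)$ for any operator $F$ and scalar series $g_1,g_2$. With Theorem 3 this gives
$$\tau\big(Q_I(z)\operatorname{cdet}K\big)=R(\partial)^{-1}\,\tau\big(Q_I(z)\operatorname{Ber}L^\vee\big)\,R(\partial)=R(\partial)^{-1}\,Q_A(z)(\operatorname{Ber}L)\,R(\partial).$$
This is the required formula. As in Theorem 3, the two sets of coefficients have the same span, so they generate the same algebra. ∎

## 5. The application

For completeness we deduce [CL, Theorems 1.5 and 4.13]. Like the deduction in [CL], ours quotes the following two results. Neither was used above, and we do not claim to simplify their proofs.

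- **(a)** [CM, Theorem 3.1] For $\mathfrak g=\mathfrak{gl}_d$ and $\mu(e_{ab})=-\delta_{ab}w_a$, the algebra $\mathcal B^\mu$ is generated by the coefficients of $\operatorname{cdet}[\delta_{ab}(\partial-w_a)-e_{ab}(z)]$.
- **(b)** [FFRy, Corollary 5] For regular $\mu$, a tensor product of finite-dimensional irreducible evaluation modules at distinct points is a cyclic $\mathcal B^\mu$-module. (The statement for $\mathfrak{gl}_d$ follows from that for $\mathfrak{sl}_d$.)

Give the $x$'s degree $1$ and the $y$'s degree $-1$. For $\gamma\in\mathbb Z$, let $V_\gamma$ be the degree $\gamma$ part of $\mathcal F$ in the case $d=1$. For $p,m>0$, these are the unitarizable highest weight $\mathfrak{gl}_{p+m|q+n}$-modules attached to generalized partitions of depth one [CLZ].

**Corollary C.** *Let $H$ be a weight space of $V_{\gamma_1}(w_1)\otimes\cdots\otimes V_{\gamma_d}(w_d)$. Let $\mathcal B_H\subset\operatorname{End}H$ be generated by the coefficients of $\operatorname{Ber}L$. If the $z_i$ are distinct and the $w_a$ are distinct, then:*

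1. *$H$ is a cyclic $\mathcal B_H$-module;*
2. *$\mathcal B_H$ is Frobenius, is maximal commutative of dimension $\dim H$, and has one-dimensional eigenspaces.*

*For generic parameters, $\mathcal B_H$ is diagonalizable with simple spectrum.*

*Proof.* **Cyclicity.** Fixing a $\mathfrak{gl}_{p+m|q+n}$-weight in $\mathcal F$ fixes the degree in the variables with each lower index $i$. The resulting subspace is a $\mathfrak{gl}_d[t]$-module $\bigotimes_iN_i(z_i)$, where each $N_i$ is a symmetric or exterior power of $\mathbb C^d$ or of its dual. Its $\mathfrak{gl}_d$-weight space of weight $(\gamma_1,\dots,\gamma_d)$ is $H$.

By Theorem B and (a), $\mathcal B_H$ is the image of $\mathcal B^\mu$. The coefficients of $\operatorname{cdet}K$ have weight zero, so $H$ is a direct summand of the $\mathcal B^\mu$-module $\bigotimes_iN_i(z_i)$. By (b), it has a cyclic vector $\xi$. Thus $b\mapsto b\xi$ identifies $\mathcal B_H$ with $H$. This also gives the dimension and maximal commutativity.

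**Simple spectrum.** Take real parameters, distinct within each family. Theorem A, with $\sigma(e_{ab})=e_{ba}$, shows that $\mathcal B_H$ is diagonalizable, and cyclicity makes the spectrum simple. So some linear combination of the coefficients of $\operatorname{cdet}K$ has distinct eigenvalues on $H$ at this point. Its discriminant is a nonzero polynomial in the parameters. Wherever the discriminant does not vanish, the commutative algebra $\mathcal B_H$ is diagonalizable with simple spectrum.

**Frobenius property.** We use the method of [L]. Take the standard symmetric bilinear form on $\mathcal F$, for which monomials are orthogonal and each variable is adjoint to its derivative. Change its sign on the monomials of odd degree in the even $y$'s. The new form is nondegenerate on $H$, and its adjoint operation is the anti-automorphism $u_{ia}\leftrightarrow v_{ia}$ of $\mathcal D$.

The same rule defines an anti-automorphism of $\mathcal D_0$, compatible with normal ordering. It fixes the symbol
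$$\operatorname{Ber}M^\vee=Q_I(z)\det\Big[\delta_{ab}(\zeta-w_a)-\sum_i\frac{u_{ia}v_{ib}}{z-z_i}\Big],$$
because it transposes this matrix of commuting entries. By (9) and Theorem 3, $\mathcal B_H$ is generated by commuting symmetric operators. Hence $(b,b')\mapsto(b\xi,b'\xi)$ is a Frobenius form, and $H\cong\mathcal B_H^*$ as modules. An eigenvector in $\mathcal B_H^*$ is a multiple of the corresponding character, so all eigenspaces are lines. ∎

## References

- **[CF]** A. Chervov, G. Falqui, *Manin matrices and Talalaev's formula*, arXiv:0711.2236.
- **[CFR]** A. Chervov, G. Falqui, V. Rubtsov, *Algebraic properties of Manin matrices 1*, Adv. Appl. Math. 43 (2009).
- **[CL]** W. K. Cheong, N. Lam, *Bethe algebras for unitarizable modules over classical Lie (super)algebras and a duality*, arXiv:2505.19661.
- **[CL2]** W. K. Cheong, N. Lam, *Dualities of Gaudin models with irregular singularities for general linear Lie (super)algebras*, arXiv:2507.00730.
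- **[CLZ]** S.-J. Cheng, N. Lam, R. B. Zhang, *Character formula for infinite-dimensional unitarizable modules of the general linear superalgebra*, J. Algebra 273 (2004).
- **[CM]** A. Chervov, A. Molev, *On higher-order Sugawara operators*, Int. Math. Res. Not. (2009).
- **[FFR]** B. Feigin, E. Frenkel, N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level*, Comm. Math. Phys. 166 (1994).
- **[FFRy]** B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, Duke Math. J. 155 (2010).
- **[FFT]** B. Feigin, E. Frenkel, V. Toledano Laredo, *Gaudin models with irregular singularities*, Adv. Math. 223 (2010).
- **[HM]** C. Huang, E. Mukhin, *The duality of $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_k$ Gaudin models*, arXiv:1904.02753.
- **[L]** K. Lu, *Perfect integrability and Gaudin models*, SIGMA 16 (2020), 132.
- **[MTV1]** E. Mukhin, V. Tarasov, A. Varchenko, *Bethe eigenvectors of higher transfer matrices*, J. Stat. Mech. (2006), P08002.
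- **[MTV2]** E. Mukhin, V. Tarasov, A. Varchenko, *A generalization of the Capelli identity*, arXiv:math/0610799.
- **[R1]** L. Rybnikov, *The argument shift method and the Gaudin model*, Funct. Anal. Appl. 40 (2006).
- **[R2]** L. Rybnikov, *Uniqueness of higher Gaudin Hamiltonians*, arXiv:math/0608588.
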